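# Splitting associativity and free skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the free skew brace on a set in the completed free tridendriform algebra, and the free brace in the completed free dendriform algebra. The main tool is Loday's coproduct. It follows that free skew braces and free braces have free multiplicative groups and are residually finite $p$ for every prime $p$. We then prove that every sub-skew brace of a free skew brace is free, and that the analogous statement for braces is false.

## Introduction

A classical theorem of Magnus [Ma] says that the series $1+x$, for $x$ in a set $X$, freely generate a group of noncommutative power series. Truncating these series shows that free groups are residually finite.

A skew brace is a set with two group laws tied by a distributivity rule. These objects were introduced to study set-theoretic solutions of the Yang–Baxter equation, by Rump [Ru] when the first law is commutative and by Guarnieri and Vendramin [GV] in general. The construction of the free ones is a problem in Vendramin's list [Ve], and Orza [Or] gave a construction by words and relations. The closest work we know is [JLPTV]. It treats the free objects in the varieties of right nilpotent skew braces of bounded class, and proves in particular their residual finiteness. (We report these three references from memory; no proof below depends on them.) To our knowledge the following questions have remained open for the free skew braces themselves. Are their two groups free? Are they residually finite? Is the word problem solvable? Are their subobjects free?

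The aim of this paper is to answer all four questions positively, starting from an analogue of the theorem of Magnus. The method comes from Loday [L2]. When an associative product is split into several operations, a coherent action of the unit extends these operations to tensor products, and freeness then supplies a coproduct. We show that the skew brace generated by $X$ in the completed free algebra consists of group-like elements for this coproduct. Distinct group-like elements are linearly independent, and this is enough to exclude every relation.

The passage from a split product to two group laws has several precedents. It goes back to the group of flows of Agrachev and Gamkrelidze [AG], and it underlies the post-groups of [BGST]. The equation $g=1+a\prec g$ and its group-like solutions were studied by Ebrahimi-Fard, Manchon and Patras [EM, EP]. There are also infinitesimal counterparts of our results: free pre-Lie algebras are free Lie algebras [Ch], and their subalgebras are free [DU].

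In the first section we attach a skew brace to any complete tridendriform ring. In the second we use the coproduct to show that the generators of the free algebra are "independent". In the third we prove that independence characterizes free generating sets, which gives the embedding. The fourth section contains applications, and the last one deals with subobjects.

**Notation.** Tensor products are over $\mathbb Q$. The free group on $X$ is $F(X)$, and the free product of groups is denoted by $\amalg$.

## 1. Splitting of associativity and skew braces

### 1.1. Definition

A *skew brace* is a set $B$ with two group laws, $+$ and $\circ$, such that
$$a\circ(b+c)=a\circ b-a+a\circ c .$$
It is a *brace* if $+$ is commutative. The two laws have the same neutral element $0$, and we write $\bar a$ for the inverse of $a$ under $\circ$. The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda:(B,\circ)\to \operatorname{Aut}(B,+)$, cf. [GV], and
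$$a\circ b=a+\lambda_a(b),\qquad \bar a=-\lambda_{\bar a}(a).\tag{0}$$
A *sub-skew brace* is a subgroup for both laws. The one generated by a subset $X$ is denoted by $\langle X\rangle$.

### 1.2. Tridendriform rings and the action of the unit

A *tridendriform ring* [LR] is an abelian group $A$ with three biadditive operations $\prec,\succ,\cdot$, whose sum is denoted by $*$, satisfying

$$\begin{aligned}
&\text{(R1)}\ \ (x\prec y)\prec z=x\prec(y*z), &\qquad &\text{(R4)}\ \ (x\succ y)\cdot z=x\succ(y\cdot z),\\
&\text{(R2)}\ \ (x\succ y)\prec z=x\succ(y\prec z), &&\text{(R5)}\ \ (x\prec y)\cdot z=x\cdot(y\succ z),\\
&\text{(R3)}\ \ (x*y)\succ z=x\succ(y\succ z), &&\text{(R6)}\ \ (x\cdot y)\prec z=x\cdot(y\prec z),\\
& &&\text{(R7)}\ \ (x\cdot y)\cdot z=x\cdot(y\cdot z).
\end{aligned}$$

It is *dendriform* if $\cdot$ is zero. The product $*$ is associative. Let $A_+$ be obtained by adjoining a unit $1$ for $*$. Following [L2], put
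$$1\succ a=a=a\prec 1,\qquad 1\prec a=a\succ 1=1\cdot a=a\cdot 1=0\qquad(a\in A).\tag{$\dagger$}$$
Then $\succ$ and $\prec$ make $A$ a unital bimodule over $(A_+,*)$. Moreover (R4) holds for $x\in A_+$, (R5) for $y\in A_+$, and (R6) for $z\in A_+$.

We call $A$ *complete* if it has a filtration $A=A_{\ge1}\supset A_{\ge2}\supset\cdots$ such that each operation maps $A_{\ge i}\times A_{\ge j}$ into $A_{\ge i+j}$, and $A=\varprojlim A/A_{\ge n}$. In this case $1+A$ is a group for $*$, and $A$ is a group for
$$a\oplus b=a+b+a\cdot b .$$
For each $a\in A$, the equation $g=1+a\prec g$ has a unique solution $E(a)\in 1+A$, obtained by iteration. The map $E:A\to 1+A$ is bijective, with inverse $\pi(g)=(g-1)\prec g^{-1}$.

### 1.3. Proposition

*Let $A$ be a complete tridendriform ring. The laws $\oplus$ and $a\circ b=\pi(E(a)*E(b))$ make $A$ a skew brace $\mathcal B(A)$, in which*
$$\lambda_a(b)=E(a)\succ b\prec E(a)^{-1}.$$
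*This construction is functorial for filtered morphisms. If $A$ is dendriform, then $\mathcal B(A)$ is a brace.*

*Proof.* For $g\in 1+A$ put $\Lambda_g(b)=g\succ b\prec g^{-1}$. This is an action of the group $1+A$ by additive maps. By (R5), (R4) and (R6),
$$\Lambda_g(a)\cdot\Lambda_g(b)=(g\succ a)\cdot(b\prec g^{-1})=\Lambda_g(a\cdot b).$$
So $\Lambda_g$ is an automorphism of $(A,\oplus)$.

Let $g=1+u$ and $h=1+v$. Then $g*h-1=u\prec h+g\succ v+u\cdot v$. Acting on the right by $h^{-1}*g^{-1}$ gives
$$\pi(g*h)=\pi(g)+\Lambda_g\pi(h)+u\cdot(\pi(h)\prec g^{-1}).$$
By (R5) the last term is $\pi(g)\cdot\Lambda_g\pi(h)$. Hence $a\circ b=a\oplus\Lambda_{E(a)}(b)$, which yields the skew brace axiom and the formula for $\lambda$. The other assertions are clear from the formulas. ∎

### 1.4. Examples

Suppose that only $\cdot$ is nonzero. Then both laws equal $a+b+a\cdot b$, and we recover the group used by Magnus. Suppose instead that only $\succ$ is nonzero. Then the laws are $a+b$ and $a+b+a*b$, and we recover the brace of a radical ring [Ru].

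## 2. The coproduct and the independence of the generators

For tridendriform $\mathbb Q$-algebras $A$ and $A'$, let $A\boxtimes A'=(A\otimes 1)\oplus(A_+\otimes A')$. We recall the construction of [L2, 2.1 and 4.4].

### 2.1. Proposition (Coherence, Loday)

*The following formulas, where $\diamond$ is any of $\prec,\succ,\cdot$, make $A\boxtimes A'$ a tridendriform algebra:*
$$\begin{aligned}(a\otimes b)\diamond(a'\otimes b')&=(a*a')\otimes(b\diamond b')\quad\text{if } b\in A'\text{ or } b'\in A',\\ (a\otimes 1)\diamond(a'\otimes 1)&=(a\diamond a')\otimes 1 .\end{aligned}$$
*The product $*$ is the usual product of $A_+\otimes A'_+$.*

*Proof.* The last assertion follows by adding the formulas. Take three arguments $a_i\otimes b_i$, with each $b_i$ either in $A'$ or equal to $1$. If all the $b_i$ are $1$, or none is, the relations follow from those of $A$ or of $A'$.

In the other cases, consider a monomial whose inner operation joins two arguments with $b_i=1$. By $(\dagger)$ it vanishes, unless it is the right side of (R1) or the left side of (R3), where the inner operation is $*$. These two monomials, and all the remaining ones, equal $a_1*a_2*a_3$ tensored with the same monomial in the $b_i$.

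Now $(\dagger)$ makes both sides of each relation zero, except when the units occur only among $y,z$ in (R1), $x,z$ in (R2), $x,y$ in (R3), $x$ in (R4), $y$ in (R5), or $z$ in (R6). These cases were noted in 1.2. ∎

### 2.2. The free algebra

For the rest of this section, $A$ is either the free tridendriform or the free dendriform $\mathbb Q$-algebra on a set $X$. It is graded by the degree in $X$. Let $\widehat A$ be the product of its homogeneous components, and let $V$ be the span of $X$.

The free tridendriform algebra has a basis of planar trees [LR], and the free dendriform algebra has a basis of planar binary trees [L1]. Decomposing a tree at its root, these theorems say that the map
$$\theta:\bigoplus_k A_+\otimes(V\otimes A_+)^{\otimes k}\longrightarrow A,$$
$$t_0\otimes x_1\otimes t_1\otimes\cdots\otimes x_k\otimes t_k\longmapsto (t_0\succ x_1\prec t_1)\cdot(x_2\prec t_2)\cdots(x_k\prec t_k),$$
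is a graded linear isomorphism. The sum is over $k\ge1$ in the tridendriform case, and over $k=1$ in the dendriform case.

By 2.1 and freeness, there is a unique morphism $\Delta:A\to A\boxtimes A$ such that $\Delta(x)=x\otimes1+1\otimes x$ for $x\in X$. We put $\Delta(1)=1\otimes 1$ and extend $\Delta$ to the completions. Let
$$P=\{a\in\widehat A\mid \Delta(a)=a\otimes1+1\otimes a\}.$$
An element $g\in1+\widehat A$ is *group-like* if $\Delta(g)=g\otimes g$.

### 2.3. Proposition

*An element $a$ lies in $P$ if and only if $E(a)$ is group-like. The set $P$ is a sub-skew brace of $\mathcal B(\widehat A)$ containing $X$.*

*Proof.* Let $a\in\widehat A$ and $g=E(a)=1+u$, so that $u=a\prec g$. The formulas of 2.1 give
$$(a\otimes1)\prec(g\otimes g)=u\otimes1,\qquad (1\otimes a)\prec(g\otimes g)=g\otimes u .$$
The sum of the right sides is $g\otimes g-1\otimes1$. Therefore $E(a\otimes1+1\otimes a)=g\otimes g$. On the other hand $E(\Delta a)=\Delta g$, because $\Delta$ is a morphism. Since $E$ is injective, the first assertion follows.

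The group-like elements form a group for $*$, so $P$ is a subgroup for $\circ$. Since $(a\otimes1)\cdot(1\otimes b)=0=(1\otimes a)\cdot(b\otimes1)$, the closed subspace $P$ is stable under $\cdot$. Hence it is a subgroup for $\oplus$. ∎

### 2.4. Definition

A subset $X$ of a skew brace $B$ is *independent* if the family
$$\big(\lambda_g(x)\big)_{(g,x)\in B\times X}$$
is a basis of a free subgroup of $(B,+)$. When working with braces, we ask instead that it be a basis of a free abelian subgroup. Independence passes to every subobject containing $X$.

### 2.5. Theorem

*The set $X$ is independent in $P$. This holds in the sense of skew braces in the tridendriform case, and in the sense of braces in the dendriform case.*

*Proof.* A finite linearly independent family in $\widehat A_+$ remains independent after truncation in a large enough degree. So tensor products of independent families remain independent in completed tensor products.

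We first recall why distinct group-like elements are independent. Otherwise we could write $g=\sum c_ig_i$, with the $g_i$ group-like, independent, and different from the group-like element $g$. Applying $\Delta$ gives $c_ic_j=\delta_{ij}c_i$. This forces $g=0$ or $g=g_i$ for some $i$, which is absurd.

Let $a_1,\dots,a_k\in P$ and $x_1,\dots,x_k\in X$, with $k=1$ in the dendriform case. Put $g_i=E(a_i)$. By 1.3 and (R5),
$$\lambda_{a_1}(x_1)\cdots\lambda_{a_k}(x_k)=\theta\big(g_1\otimes x_1\otimes (g_1^{-1}*g_2)\otimes x_2\otimes\cdots\otimes x_k\otimes g_k^{-1}\big),$$
where the product on the left is $\cdot$. By 2.3, the factors $g_1,\ g_1^{-1}*g_2,\ \dots,\ g_k^{-1}$ are group-like. They determine $a_1,\dots,a_k$. So, for fixed $k$, these products are linearly independent. The case $k=1$ proves the theorem for braces.

In the tridendriform case, take finitely many distinct pairs $(a_i,x_i)\in P\times X$. Send $Y_i$ to $\lambda_{a_i}(x_i)$. This defines a continuous homomorphism from the noncommutative power series in the $Y_i$ without constant term to $(\widehat A,\cdot)$. It maps the part of degree $k$ injectively into the $k$-th factor of the completed decomposition $\theta$, so it is injective. By the theorem of Magnus, the $1+Y_i$ freely generate a free group. Hence so do the $\lambda_{a_i}(x_i)$ under $\oplus$. ∎

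## 3. Free skew braces

### 3.1. Admissible subgroups

Let $B$ be a skew brace or a brace generated by an independent set $X$, and put $G=(B,\circ)$. For a subgroup $H$ of $G$, let $N_H$ be the additive subgroup generated by the $\lambda_h(x)$, with $h\in H$ and $x\in X$. It is stable under $\lambda_H$.

We call $H$ *admissible* if $H\subset N_H$. The trivial subgroup is admissible, and so is any increasing union of admissible subgroups. If $H=N_H$, then $H$ is a sub-skew brace containing $X$, so $H=B$.

The following lemma is proved by an expansion in the style of Fox calculus.

### 3.2. Lemma

*Let $H$ be admissible and let $t\in N_H\setminus H$. The subgroup $K$ of $G$ generated by $H$ and $t$ is admissible, and $K=H\amalg F(t)$.*

*Proof.* By (0), the set $K\cap N_K$ is a subgroup of $K$. It contains $H$ and $t$, so $K$ is admissible.

Consider words
$$w=h_0\circ t^{\varepsilon_1}\circ h_1\circ\cdots\circ t^{\varepsilon_n}\circ h_n,\qquad n\ge1,\quad h_i\in H,\quad \varepsilon_i=\pm1,$$
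which are reduced, meaning that $h_i\ne0$ whenever $\varepsilon_i=-\varepsilon_{i+1}$. It is enough to show that no such word has its value in $H$.

Suppose that one does, with $n$ minimal. Then $n\ge2$, since $t\notin H$. Put $g_0=0$ and $g_i=h_0\circ t^{\varepsilon_1}\circ\cdots\circ t^{\varepsilon_i}$. By minimality, the coset $g_1\circ H$ differs from $g_i\circ H$ for every $i\ne1$.

Expanding $w$ by (0) gives
$$w=\lambda_{g_0}(c_0)+\lambda_{g_1}(c_1)+\cdots+\lambda_{g_n}(c_n).$$
Here $c_i$ is the sum, in this order, of $-t$ if $\varepsilon_i=-1$, of $h_i$, and of $\lambda_{h_i}(t)$ if $\varepsilon_{i+1}=1$. Each $c_i$ lies in $N_H$, and so does $w$.

By independence, there is a retraction of $N_G$ onto $\lambda_{g_1}(N_H)$ which kills $\lambda_g(x)$ for all $g\notin g_1\circ H$. Applying it to the expansion gives $c_1=0$. There are four cases.

| $(\varepsilon_1,\varepsilon_2)$ | $c_1$ | consequence of $c_1=0$ |
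|---|---|---|
| $(1,1)$ | $h_1\circ t$ | $t\in H$ |
| $(-1,-1)$ | $-t+h_1$ | $t\in H$ |
| $(1,-1)$ | $h_1$ | $h_1=0$ |
| $(-1,1)$ | $-t+h_1\circ t$ | $h_1=0$ |

The first two contradict the choice of $t$, and the last two contradict reducedness. ∎

### 3.3. Theorem

*A skew brace (resp. a brace) $B$ generated by an independent set $X$ is free on $X$. Its multiplicative group is free, and its additive group is free (resp. free abelian) on the $\lambda_g(x)$, for $(g,x)\in B\times X$.*

*Proof.* We build a transfinite chain of admissible subgroups, starting from $H_0=\{0\}$. If $H_\alpha\ne N_{H_\alpha}$, choose any $t_\alpha\in N_{H_\alpha}\setminus H_\alpha$ and put $H_{\alpha+1}=H_\alpha\amalg F(t_\alpha)$, using 3.2. At limit ordinals take unions. The chain must stop, and by 3.1 it stops at $G$. So $G$ is free on the $t_\alpha$, and $(B,+)=N_G$.

Let $f$ be a map from $X$ to a skew brace (resp. a brace) $C$. By independence, any homomorphism $\varphi:H_\alpha\to(C,\circ)$ determines an additive homomorphism
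$$\psi:N_{H_\alpha}\to C,\qquad \psi(\lambda_h(x))=\lambda_{\varphi(h)}(f(x)).$$
It satisfies $\psi\lambda_h=\lambda_{\varphi(h)}\psi$ for $h\in H_\alpha$.

We construct $\varphi$ along the chain so that $\varphi=\psi$ on $H_\alpha$. At a successor step, put $\varphi(t_\alpha)=\psi(t_\alpha)$; the right side is already defined. By (0), the elements of $H_{\alpha+1}$ on which the extended maps agree form a subgroup. This subgroup contains $H_\alpha$ and $t_\alpha$, so it is all of $H_{\alpha+1}$.

At the end, $\varphi=\psi$ is a homomorphism for both laws and extends $f$. It is unique because $X$ generates $B$. ∎

### 3.4. Theorem

*Let $A$ be the free tridendriform (resp. dendriform) $\mathbb Q$-algebra on $X$. The sub-skew brace of $\mathcal B(\widehat A)$ generated by $X$ is the free skew brace (resp. the free brace) on $X$.*

*Consequently, a generating set of a skew brace (resp. a brace) is free if and only if it is independent, and the conclusions of 3.3 hold for all free skew braces and free braces.*

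*Proof.* By 2.3 we have $\langle X\rangle\subset P$. By 2.5, $X$ is independent in $\langle X\rangle$. Apply 3.3. ∎

## 4. Applications and examples

### 4.1. Corollary (Residual finiteness)

*Let $p$ be a prime. Distinct elements of a free skew brace (resp. a free brace) remain distinct in some finite quotient of order a power of $p$.*

*Proof.* Two elements involve only finitely many generators. Sending the other generators to $0$, we may assume that $X$ is finite.

Let $L=\bigoplus L_n$ be the tridendriform subring of $A$ generated by $X$. Each $L_n$ is finitely generated and torsion-free, hence free abelian. By 3.4 the free object lies in $\mathcal B(\widehat L)$. The rings $L/(L_{\geq m}+p^kL)$ are finite of $p$-power order, and together they separate the elements of $\widehat L$. Apply the functor $\mathcal B$ to these quotients. ∎

### 4.2. Identities and the word problem

By 4.1, an identity valid in all skew braces of $p$-power order, for a single prime $p$, is valid in all skew braces.

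The word problem of a free skew brace is therefore solvable. One enumerates in parallel the consequences of the axioms and the finite skew braces. A given equality is eventually either derived or refuted.

A finitely generated free skew brace is also Hopfian, by the usual counting argument. Indeed, composition with a surjective endomorphism injects the finite set of morphisms to a given finite skew brace into itself, so it permutes that set. Every such morphism thus kills the kernel of the endomorphism, which is trivial by 4.1.

All three statements hold equally for braces.

### 4.3. Solutions of the Yang–Baxter equation

Write a nondegenerate involutive set-theoretic solution as $r(a,b)=(\sigma_a(b),\tau_b(a))$. Every brace gives such a solution, with
$$\sigma_a(b)=\lambda_a(b),\qquad \tau_b(a)=\overline{\lambda_a(b)}\circ a\circ b,\qquad \sigma_a^{-1}=\sigma_{\bar a},\qquad \tau_b^{-1}=\tau_{\bar b}.$$
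Conversely, every such solution embeds in the solution of a brace [Ru, CJO]. So 4.2 shows that *an identity in the operations $\sigma^{\pm1},\tau^{\pm1}$ which holds in all finite nondegenerate involutive solutions holds in all nondegenerate involutive solutions.*

### 4.4. One generator

Let $B$ be the free skew brace, or the free brace, on one generator $x$. It maps onto the brace of the radical ring $x\mathbb F_2[x]/(x^{2n})$. The multiplicative group of this brace, modulo squares, has order $2^n$. Hence the free group $G=(B,\circ)$ has an infinite basis $(t_\alpha)$.

Put $y_\alpha=-x+\lambda_{t_\alpha}(x)$. The group $(B,+)$ has a basis indexed by the vertices of the Cayley tree of $G$. The elements
$$\lambda_g(y_\alpha)=-\lambda_g(x)+\lambda_{g\circ t_\alpha}(x)$$
are the differences along the edges of this tree, so together with $x$ they form another basis. Thus the $y_\alpha$ are independent. By 3.3, *the free object on one generator contains the free object on countably many generators.*

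## 5. Subobjects of free skew braces

### 5.1. Free groupoids

We use the groupoid approach to the Nielsen–Schreier theorem [Hi]. Arrows are composed from left to right. A *basis* of a groupoid is a set of arrows on which it is free, and we regard a basis as a graph. The following facts are standard.

(a) If a free group with basis $Z$ acts on the right on a set $\Omega$, the action groupoid has the basis of arrows $(\omega,z):\omega\to\omega z$, for $z\in Z$.

(b) A maximal tree in a component of a basis gives a basis of the vertex group, with one element for each arrow outside the tree. Conversely, in a connected groupoid, a basis of the vertex group at $\omega$ together with one arrow from $\omega$ to each other object is a basis.

(c) A basis arrow may be replaced by any word in the basis in which it occurs exactly once. Suppose the basis is divided into well-ordered levels. Then one may simultaneously replace any number of arrows $f$ by arrows $u_ff$, where $u_f$ is a word in arrows of level lower than that of $f$.

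### 5.2. Two sections of a covering

Let $B$ be the free skew brace on $X$ and let $S$ be a sub-skew brace. Put $G=(B,\circ)$ and $\Gamma=(B,+)\rtimes_\lambda G$, with projection $p:\Gamma\to G$. For $b\in B$, write
$$[b]=(b,0),\qquad b=(0,b),\qquad b'=[b]\,b=(b,b).$$
By (0), the map $b\mapsto b'$ is a homomorphism $G\to\Gamma$.

For a subgroup $H$ of $G$, independence gives
$$\Gamma_H:=N_H\rtimes H=F(X)\amalg H.$$
If $H$ is admissible, then $h'\in\Gamma_H$ for all $h\in H$.

Let $\Sigma=(S,+)\rtimes(S,\circ)\subset\Gamma$. Put $\Omega=\Sigma\backslash\Gamma$ and $Q=S\backslash G$, and let $o\in Q$ be the trivial coset. The projection $p:\Omega\to Q$ has two sections,
$$i(Sg)=\Sigma g,\qquad j(Sg)=\Sigma g'.$$
Since $g'g^{-1}=[g]$, we have $i(q)=j(q)$ only for $q=o$.

For admissible $H$, let $\mathcal C_H$ and $\mathcal Q_H$ be the action groupoids of $\Gamma_H$ on $\Omega$ and of $H$ on $Q$. The functor $p:\mathcal C_H\to\mathcal Q_H$ has the sections
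$$i(q,h)=(i(q),h),\qquad j(q,h)=(j(q),h').$$

### 5.3. Lemma

*Let $H=H_\alpha$ belong to a chain as in the proof of 3.3, and put $Q^1=Q\setminus oH$. The part of $\mathcal C_H$ lying over $Q^1$ has a basis containing, as distinct elements, all the arrows $i(q,t_\beta)$ and $j(q,t_\beta)$ with $q\in Q^1$ and $\beta<\alpha$.*

*Proof.* Start with the basis (a). Give the arrows labelled by $X$ the lowest level, and those labelled by $t_\beta$ the level $\beta$.

The arrow $i(q,t_\beta)$ is the basis arrow with label $t_\beta$ and target $i(qt_\beta)$. Next, $t_\beta'=[t_\beta]t_\beta$ with $[t_\beta]\in\Gamma_{H_\beta}$. So $j(q,t_\beta)=uf$, where $u$ is a word of lower level and $f$ is the basis arrow with label $t_\beta$ and target $j(qt_\beta)$.

A basis arrow is determined by its label and target. Since $qt_\beta\ne o$, all the basis arrows just named are distinct. Apply (c). ∎

### 5.4. Theorem

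*Every sub-skew brace of a free skew brace is free.*

*Proof.* Keep the notation of 5.2 and put $S_H=S\cap H$. We construct a chain as in 3.3, together with increasing subsets $Y_H\subset S\cap N_H$, such that

1. $\Sigma\cap\Gamma_H=S_H\amalg F(Y_H)$, where $y\in Y_H$ is embedded as $[y]$;
2. $S_H\subset\langle Y_H\rangle$.

Take the kernel of $p$ in (1). This shows that the additive group $S\cap N_H$ is free on the $\lambda_s(y)$, with $s\in S_H$ and $y\in Y_H$. With (2), it follows that
$$S\cap N_H\subset\langle Y_H\rangle.\tag{3}$$
At the end of the chain we have $H=G$. Then $Y_G$ is an independent generating set of $S$, and 3.3 gives the theorem.

For $H=\{0\}$, take for $Y_H$ a basis of the subgroup $S\cap N_H$ of the free group $N_H$. Conditions (1) and (2) pass to increasing unions. It remains to treat a successor step, starting from $H\ne G$.

*Choice of the new generator.* Choose $a\in N_H\setminus H$ and put $q_0=o\bar a$. We have $j(q_0)[a]=\Sigma(a')^{-1}[a]=i(q_0)$.

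*Case I: $q_0\in oH$.* Put $t=a$.

*Case II: $q_0\in Q^1$.* The objects $j(q_0)$ and $i(q_0)$ lie in the same component of $\mathcal C_H$. In the basis given by 5.3, choose a path $c$ from the first to the second with no repeated vertex. The sets $i(Q^1)$ and $j(Q^1)$ are disjoint. So $c$ contains, exactly once, a basis arrow $f$ which is neither an $i(q,t_\beta)$ nor a $j(q,t_\beta)$.

Put $\rho=c\; i(p(c))^{-1}$. This arrow goes from $j(q_0)$ to $i(q_0)$, still contains $f$ exactly once, and projects to an identity. Hence $\rho=(j(q_0),[t])$ for some $t\in N_H$. Writing $q_0=Sg$, we obtain
$$[g\circ t]=g'[t]g^{-1}\in\Sigma .$$
So $q_0t=o$, and in particular $t\notin H$.

In both cases put $K=H\amalg F(t)$, which is admissible by 3.2. The arrow $e_0=(q_0,t)$ is the only arrow of $\mathcal Q_K$ with label $t$ and target $o$. In Case II we have $j(e_0)=\rho\, i(e_0)$.

*Bases of the two groupoids.* The groupoid $\mathcal Q_K$ has a basis $\Theta$ consisting of:

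- a basis $\Theta_0$ of the free group $S_H$, viewed as loops at $o$;
- an arrow $\tau_q:o\to q$ of $\mathcal Q_H$ for each $q\in oH\setminus\{o\}$;
- the arrows $(q,t_\beta)$ for $q\in Q^1$, where $t_\beta$ runs over the basis of $H$;
- the arrows $(q,t)$ for $q\in Q$.

Put $D=\Theta_0\cup\{e_0\}$ in Case I, and $D=\Theta_0$ in Case II. We claim that $\mathcal C_K$ has a basis containing, as distinct elements,
$$i(\Theta),\qquad j(\Theta\setminus D),\qquad\text{the loops }[y]\text{ at }i(o)\text{ for }y\in Y_H .$$

By (1) and (b), the component of $i(o)$ in $\mathcal C_H$ has a basis containing $i(\Theta_0)$, the loops $[y]$, and all the $i(\tau_q)$ and $j(\tau_q)$. Choose arbitrary bases for the other components over $oH$. Over $Q^1$, use the basis of 5.3. Adjoining all the arrows $(\omega,t)$ gives a basis of $\mathcal C_K$ which contains $i(\Theta)$.

For $q\ne q_0$ we have $qt\neq o$. As in 5.3, we may then replace the arrow with label $t$ and target $j(qt)$ by $j(q,t)$. Finally, in Case II, replace $f$ by $j(e_0)=\rho\,i(e_0)$. This proves the claim.

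*The vertex groups.* Let $\Theta^o$ be the component of $o$ in $\Theta$. Choose a maximal tree $U$ in it containing all the $\tau_q$. It avoids $D$, because the elements of $\Theta_0$ are loops and, in Case I, both ends of $e_0$ lie in $oH$. By (b), the arrows $e\in\Theta^o\setminus U$ give a basis $(h_e)$ of $S_K$.

The trees $i(U)$ and $j(U)$ meet only at $i(o)$, so their union is a tree. Extend it to a maximal tree of the component of $i(o)$ in the basis of $\mathcal C_K$. We obtain a basis of $\Sigma\cap\Gamma_K$ consisting of:

- all the $h_e$;
- the $h_e'$ for $e\notin D$;
- the $[y]$ for $y\in Y_H$;
- some further elements $z$.

Replace $h_e'$ by $h_e'h_e^{-1}=[h_e]$. Replace each $z$ by $z\,p(z)^{-1}$, which has the form $[m_z]$ with $m_z\in S\cap N_K$. Since $p(z)\in S_K$ is a word in the $h_e$, we still have a basis. Thus (1) holds for
$$Y_K=Y_H\cup\{h_e\mid e\in\Theta^o\setminus(U\cup D)\}\cup\{m_z\}.$$

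It remains to check (2), that is, $h_e\in\langle Y_K\rangle$ for every $e$. For $e\notin D$, the element $h_e$ belongs to $Y_K$. For $e\in\Theta_0$, it belongs to $S_H\subset\langle Y_H\rangle$. In Case I there is also $h_{e_0}=u\circ t$, where $u\in H$ is the label of the tree path from $o$ to $q_0$. Then
$$h_{e_0}=u+\lambda_u(t)\in S\cap N_H,$$
and (3) applies. This completes the successor step and the proof. ∎

### 5.5. Proposition

*The free brace on one generator has a subbrace of index two which is not free.*

*Proof.* Let $B$ be the free brace on $x$. Map it onto $\mathbb Z/2$, with both laws equal to addition. Let $S$ be the kernel and put $H=(S,\circ)$. By 3.4, the group $H$ is free and nontrivial, and $(B,+)$ is a free $\mathbb ZH$-module.

If $S$ were a free brace, then $(S,+)$ would also be a free $\mathbb ZH$-module, again by 3.4. The trivial module $\mathbb Z/2$ would then have projective dimension at most one.

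However, the augmentation ideal $I$ of $\mathbb ZH$ is a nonzero free module, and there is a free resolution
$$0\to I\to I\oplus\mathbb ZH\to\mathbb ZH\to\mathbb Z/2\to0,$$
with maps $z\mapsto(2z,-z)$ and $(z,w)\mapsto z+2w$. Both maps vanish after tensoring over $\mathbb ZH$ with $\mathbb Z/2$. Hence $\operatorname{Tor}_2^{\mathbb ZH}(\mathbb Z/2,\mathbb Z/2)\ne0$, a contradiction. ∎
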